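\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Exotic Baker domains from Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{30D05 (primary), 37F10, 30E10 (secondary)}

\begin{document}

\begin{abstract}
Let $W$ be a proper subdomain of the Riemann sphere or of a torus, and let $\gamma$ be an injective curve tending to $\partial W$. Rempe and Rippon proved that some Ahlfors islands map defined on $W$ has a Baker domain that contains $\gamma$ and whose $\omega$-limit set is the accumulation set of $\gamma$. We give a short proof of this theorem from textbook function theory. It does not use the five islands theorem, the Arakelian--Scheinberg theorem or the theory of prime ends.
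\end{abstract}

\maketitle

\section{Introduction}

Epstein's \emph{Ahlfors islands maps} are holomorphic maps $g:W\to X$, from an open subset of a compact Riemann surface into that surface, which behave near $\partial W$ much as a transcendental meromorphic function does near infinity. (Definitions are recalled in Section~\ref{sec:prelim}.) A periodic Fatou component $U$ of $g$ is a \emph{Baker domain} if the orbits in $U$ tend to $\partial W$. The accumulation points of these orbits form the \emph{$\omega$-limit set} $\omega(U)$.

For an entire function, $\omega(U)$ is a single point. Epstein asked whether in general it can be a nondegenerate continuum, and Oudkerk found the first such ``exotic'' example; see \cite[Section~1]{RR} for this history. Rempe and Rippon then determined all possible limit sets on the sphere and on tori, by proving the following result \cite[Theorem~1.1]{RR}. The purpose of this note is to give a simpler proof.

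\begin{thm}[Exotic Baker domains]\label{thm:main}
Let $X$ be the Riemann sphere $\Ch$ or a torus, and let $W\subsetneq X$ be a domain. Suppose that $\gamma:[0,\infty)\to W$ is continuous and injective and tends to $\partial W$, with accumulation set $K$.

Then some Ahlfors islands map $g:W\to X$ has an invariant Baker domain $U$ with $\gamma\subset U$ and $\omega(U)=K$. When $X=\Ch$, we may also require $g$ to omit a prescribed point $a\in\Ch\setminus\gamma$.
\end{thm}

\begin{remark}
Our maps satisfy Definition~\ref{defn:islands} with $k=1$ on a torus and with $k=2$ on the sphere. The latter is best possible for a map that omits a value.
\end{remark}

The only earlier proof known to us is that of \cite{RR}, whose approximation lemma is also the one used in the recent construction of Baker domains by Handsaker-Whetton~\cite{H}. We keep its dynamical model: a translation in the half-plane coordinate of a thin domain around $\gamma$, with the permitted error supplied by Koebe's theorem. To realize this model, \cite{RR} relies on three substantial theories. We replace each of them by a short direct argument.

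\begin{itemize}
\item In \cite{RR}, islands come from Ahlfors's five islands theorem, by way of a non-normality condition in the hyperbolic metric; parabolic domains $W$ are treated separately. We prescribe the islands on a sequence of small disks and apply Rouch\'e's theorem. This device is familiar from universal functions, such as Luh's holomorphic monsters~\cite{L}.

\item In \cite{RR}, the model is approximated up to the boundary of the thin domain. This calls for the Arakelian--Scheinberg theorem, which contains Mergelyan's. We approximate only where the model is holomorphic. Runge's theorem then suffices, and there is no topological condition to verify on the set of approximation (Lemma~\ref{lem:approx}).

\item For the same reason, we do not need prime ends or a homeomorphic extension of the Riemann map. The thin domain is obtained by extending the parameter of $\gamma$ continuously to $X$, and one length--area estimate gives all the boundary behavior we require (Lemma~\ref{lem:strip}).
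\end{itemize}

No result of \cite{RR} is assumed. We do not discuss the other theorems of that paper, on slow escape, wandering domains, logarithmic tracts and higher genus.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection*{Basic notation}
Throughout, $X$, $W$, $\gamma$ and $K$ are as in Theorem~\ref{thm:main}. We write $\HH$ for the right half-plane and $B(z,r)$ for a Euclidean disk. The curve $\gamma$ is a homeomorphism onto its image, which we also call $\gamma$; this set is closed in $W$ and has no interior.

If $X=\Ch$, we choose coordinates so that $a=\infty$ (taking any $a\notin\gamma$ if none is prescribed), and let $\pi$ be the identity of $\Ch$. If $X=\C/\Gamma$, we let $\pi:\C\to X$ be the projection. Give $X$ a spherical or flat metric, scaled to have diameter less than $1/2$. Then $\pi$ is Lipschitz on $\C$, and $\gamma\subset\pi(\C)$. Set
\[ \rho(z):=\dist(z,X\setminus W), \]
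so that points of $W$ tend to $\partial W$ exactly when $\rho\to0$.

\subsection*{Ahlfors islands maps}
A \emph{boundary neighborhood} is a component of $G\cap W$, where $G\subset X$ is a domain that meets $\partial W$. (In \cite{RR} only hyperbolic components are considered; admitting all of them can only strengthen the theorem.) A \emph{Jordan domain} is the interior of a closed topological disk in $X$. A \emph{simple island} of $g$ over a Jordan domain $\Delta$ is a domain that $g$ maps conformally onto $\Delta$.

\begin{defn}[Ahlfors islands maps]\label{defn:islands}
A holomorphic map $g:W\to X$ is an \emph{Ahlfors islands map} if, for some $k$ and any $k$ Jordan domains with pairwise disjoint closures, each boundary neighborhood contains a simple island over at least one of these domains.
\end{defn}

The \emph{Fatou set} $F(g)$ is the union of two disjoint open sets: the points near which all iterates are defined and form a normal family, and the points whose orbit reaches $X\setminus\overline W$. Every Fatou component lies in one of the two.

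Our islands will lie in the following disks.

\begin{lem}[Disks near the boundary]\label{lem:disks}
There are round disks $D_1,D_2,\dots$, with pairwise disjoint closures in $W\setminus\gamma$ and with $\sup_{D_j}\rho\to0$, such that each boundary neighborhood contains infinitely many $D_j$.
\end{lem}

\begin{proof}
Fix a countable base of round disks for $X$. Let $\mathcal O$ be the countable family of all components of the sets $B\cap W$, where $B$ is a basic disk that meets $\partial W$.

Consider any boundary neighborhood $O$, say a component of $G\cap W$. Since $G$ is connected, $O$ has a boundary point $p\in G$. Since $O$ is closed in $G\cap W$, we have $p\in\partial W$. Thus $\inf_O\rho=0$. By taking a basic disk with $p\in B\subset G$, we also see that $O$ contains a member of $\mathcal O$.

List $\mathcal O$ as $O_1,O_2,\dots$, with each member repeated infinitely often. Choose $\overline{D_j}\subset O_j\setminus\gamma$ inductively, within distance $1/j$ of $\partial W$ and closer to $\partial W$ than all earlier disks.
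\end{proof}

\subsection*{Runge's theorem and approximation on closed sets}
We use Runge's theorem and one of its standard consequences, the solution of the additive Cousin problem. For (a), see \cite{BS} or \cite[Theorem~4]{FFW}. Part (b) is the vanishing of the first cohomology of the sheaf of holomorphic functions on a noncompact Riemann surface \cite[Theorem~26.1]{Fo}, applied to the components of $O_1\cup O_2$.

\begin{thm}[Runge approximation and splitting]\label{thm:runge}\leavevmode
\begin{enumerate}
\item[(a)] Let $L$ be a compact subset of a noncompact Riemann surface $Y$, such that no component of $Y\setminus L$ is relatively compact in $Y$. Then each function holomorphic near $L$ is a uniform limit on $L$ of functions holomorphic on $Y$.
\item[(b)] If $O_1,O_2\subset X$ are open and $O_1\cup O_2\neq X$, then each holomorphic function on $O_1\cap O_2$ is the sum of one holomorphic on $O_1$ and one holomorphic on $O_2$.
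\end{enumerate}
\end{thm}

The next lemma belongs to the classical theory of approximation on closed sets \cite[Chapter~IV]{G}; see \cite{Fu} for the role of simply-connected neighborhoods in that theory. We prove it by pushing singularities to the boundary, in an induction similar to that of Rosay and Rudin~\cite{RoRu}. The opening reduction is Arakelian's, and appears also in \cite[Lemma~2.7]{RR}.

\begin{lem}[Approximation inside simply-connected sets]\label{lem:approx}
Let $\Omega\subsetneq W$ be an open set with simply-connected components, and let $A\subset\Omega$ be closed in $W$. If $f:\Omega\to\C$ and $w:\Omega\to\C\setminus\{0\}$ are holomorphic, then there is a holomorphic $h:W\to\C$ with $|h-f|<|w|$ on $A$.
\end{lem}

\begin{proof}
It suffices to treat $w=1$. Indeed, that case provides holomorphic functions $h_1,h_2$ on $W$ with $|h_1-(\log w-1)|<1$ and $|h_2-fe^{-h_1}|<1$ on $A$. Then $h:=h_2e^{h_1}$ satisfies $|h-f|<|e^{h_1}|<|w|$ on $A$.

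The set $X\setminus\Omega$ is connected, being a decreasing intersection of continua, each obtained from $X$ by removing finitely many smooth Jordan domains with disjoint closures. Since $W\neq X$, it follows that
\begin{equation}\label{eqn:P}
P:=W\setminus\Omega\ \text{ has no nonempty compact, relatively open subset.}
\end{equation}
For $n\geq0$, let $L_n:=\{\rho\geq2^{-n}\}$. Call a component $G$ of $W\setminus(A\cup L_n)$ \emph{$n$-good} if it contains points of $P$ arbitrarily close to $\partial W$. We claim that there are numbers $1=\eps_0>\eps_1>\dots>0$ such that
\[ P_n:=P\cap\{\rho\leq\eps_n\} \]
is covered by $n$-good components. Note that $P_n\neq\emptyset$ by \eqref{eqn:P}.

To see this, observe that the compact set $S:=P\cap\{\rho=2^{-n-1}\}$ lies in $W\setminus(A\cup L_n)$, and so meets only finitely many of its components. If a component $G$ misses $S$ and is not $n$-good, then $(G\cap P)\setminus L_{n+1}$ is compact and open in $P$, hence empty. So only finitely many components that are not $n$-good meet $P\setminus L_{n+1}$, and any sufficiently small $\eps_n$ will do. For $n=0$ both $S$ and $L_1$ are empty, so $\eps_0=1$ is allowed.

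Starting from $f_0:=f$, we now construct holomorphic functions $f_n$ on $W\setminus P_n$ with
\begin{equation}\label{eqn:step}
|f_{n+1}-f_n|<2^{-n-1}\quad\text{on }A\cup L_n.
\end{equation}
Given $f_n$, pick $q\in P_{n+1}$ and consider the compact set
\[ Q:=\{q\}\cup\bigl(P_n\cap\{\rho\geq\eps_{n+1}\}\bigr). \]
The open sets $X\setminus Q$ and $W\setminus P_{n+1}$ both omit $q$, and their intersection is $W\setminus P_n$. By Theorem~\ref{thm:runge}(b), we can write $f_n=u+v$, with $u$ holomorphic on $X\setminus Q$ and $v$ holomorphic on $W\setminus P_{n+1}$.

Cover $Q$ by finitely many $n$-good components $G_1,\dots,G_m$, and pick $s_i\in G_i\cap P_{n+1}$. By Theorem~\ref{thm:runge}(a), there is a holomorphic function $\tilde u$ on $X\setminus\{s_1,\dots,s_m\}$ with $|\tilde u-u|<2^{-n-1}$ on the compact set $X\setminus\bigcup_iG_i$. This set contains $A\cup L_n$, so $f_{n+1}:=\tilde u+v$ satisfies \eqref{eqn:step}.

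By \eqref{eqn:step}, the $f_n$ converge locally uniformly to a holomorphic function $h$ on $W$, and $|h-f|<1$ on $A$.
\end{proof}

\section{Baker domains}\label{sec:baker}

The following lemma takes the place of \cite[Lemma~4.1]{RR}. It is proved in Section~\ref{sec:strip}.

\begin{lem}[A thin half-plane around the curve]\label{lem:strip}
Let $E\subset W\setminus\gamma$ be closed in $W$, with nonempty interior. Then there is a holomorphic map $\Phi:\HH\to\C$ such that $\phi:=\pi\circ\Phi$ is injective and, with $V:=\phi(\HH)$,
\begin{enumerate}
\item[(a)] $\gamma\subset V\subset W\setminus E$ and $\phi(2)=\gamma(0)$;
\item[(b)] every curve in $V$ that tends to $\partial W$ has accumulation set $K$;
\item[(c)] $\phi(\zeta)\to\partial W$ as $\zeta\to\infty$ in $\HH$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the disks $D_j$ of Lemma~\ref{lem:disks}, and conformal isomorphisms $u_j:D_j\to B(0,j+2)$. Apply Lemma~\ref{lem:strip} to $E:=\bigcup_j\overline{D_j}$, and write $\psi:=\phi^{-1}$. Set
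\[
\Omega:=V\cup\bigcup_jD_j,\qquad
A:=\gamma\cup\{\re\psi\geq1\}\cup\bigcup_j\{|u_j|\leq j+1\}.
\]
By (c), the set $A$ is closed in $W$. Define $f$ and $w$ on $\Omega$ by
\begin{align*}
f&:=\Phi(\psi+2), & w&:=\tfrac14\Phi'(\psi+2) &&\text{on }V,\\
f&:=u_j, & w&:=1 &&\text{on }D_j.
\end{align*}
Let $h$ be the function given by Lemma~\ref{lem:approx}, and set $g:=\pi\circ h$. If $X=\Ch$, then $g$ omits $a=\infty$.

\smallskip
\emph{$g$ is an Ahlfors islands map.}
If $|b|<j$, then $|(h-b)-u_j|<|u_j|$ on the curve $\{|u_j|=j+1\}$. By Rouch\'e's theorem, $h$ takes the value $b$ exactly once inside this curve. Hence $h$ maps a subdomain of $D_j$ conformally onto $B(0,j)$.

A Jordan domain $\Delta$ with $\overline\Delta\subset\pi(\C)$ lifts under $\pi$ to a bounded domain in $\C$. So $g$ has a simple island over $\Delta$ in $D_j$ for all large $j$, and therefore in every boundary neighborhood. On a torus this applies to every Jordan domain. On the sphere it applies to at least one of any two with disjoint closures.

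\smallskip
\emph{$\gamma$ lies in a Baker domain.}
Let $V':=\{\re\psi>1\}$. For $z\in\gamma\cup V'$, Koebe's one-quarter theorem gives
\[ h(z)\in B\bigl(f(z),|w(z)|\bigr)\subset\Phi\bigl(B(\psi(z)+2,1)\bigr). \]
Thus $g(z)\in V$ and $\re\psi(g(z))>\re\psi(z)+1$. It follows that $g(\gamma\cup V')\subset V'$ and, by (c), that all orbits in $V'$ tend to $\partial W$.

On $V'$ the iterates omit $D_1$, so they are normal by Montel's theorem. (On a torus, apply it to lifts that are bounded at one point.) Hence $V'$ lies in an invariant Fatou component $U$. The curve $\gamma$ lies in $g^{-1}(V')\subset F(g)$ and starts at $\phi(2)\in V'$, so $\gamma\subset U$. Every limit function of $(g^n|_U)$ maps $V'$ into the nowhere dense set $\partial W$, and is therefore a constant in $\partial W$. So $U$ is a Baker domain.

\smallskip
\emph{The limit set is $K$.}
We finish as in \cite[Lemma~2.8]{RR}. Join $\gamma(0)$ to $g(\gamma(0))$ by a path $\alpha_0\subset V'$. The paths $g^n(\alpha_0)$ together form a curve $\alpha\subset V$ tending to $\partial W$, whose accumulation set is $K$ by (b). If $z\in U$, then the diameter of $g^n(\alpha_0\cup\{z\})$ tends to zero, because all limit functions are constant. So the orbit of $z$ has the same accumulation set as $\alpha$, and $\omega(U)=K$.
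\end{proof}

\section{Proof of Lemma~\ref{lem:strip}}\label{sec:strip}

We combine two standard devices: Tietze's theorem, which yields a retraction onto an arc, and the length--area argument of Wolff's lemma \cite[Section~2.2]{P}.

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
Define $\tau(\gamma(t)):=t$, and $\tau:=\infty$ on $E\cup(X\setminus W)$. This is a continuous function on a closed subset of $X$, so by Tietze's theorem it extends to a continuous function $\tau:X\to[0,\infty]$. Let $\tilde\gamma:[0,\infty)\to\C$ be a lift of $\gamma$, and choose $c>0$ so that $\pi$ is injective on every disk of radius $c$. For $z\in\C$ with $\tau(\pi(z))<\infty$, set $r(z):=\tilde\gamma(\tau(\pi(z)))$. Let $N$ be the open set of those $z$ for which
\begin{equation}\label{eqn:N}
|z-r(z)|<\frac{c}{1+\tau(\pi(z))}.
\end{equation}
The map $r$ fixes $\tilde\gamma$ pointwise, so $\tilde\gamma\subset N$. Clearly $\pi(N)\subset W\setminus E$. Moreover, $\pi$ is injective on $N$, since $r(z)$ depends only on $\pi(z)$.

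\smallskip
\emph{Construction of $\Phi$.}
The points $z\in N$ for which the segment $[z,r(z)]$ lies in $N$ form an open neighborhood of $\tilde\gamma$. For each $n\geq1$, cover $\tilde\gamma([n-1,n])$ by finitely many open disks that are centered on this arc, have radius less than $1/n$, and have closures in this neighborhood. The union $M$ of all these disks is connected. Their projections tend to $\partial W$, and so form a locally finite family in $W$.

Let $\tilde V$ be the simply-connected domain obtained by filling in $M$; that is, $\Ch\setminus\tilde V$ is the component of $\Ch\setminus M$ that contains $\infty$. Then $\partial\tilde V\subset\partial M$. Also, each point of $\tilde V\setminus M$ has nonzero winding number with respect to some loop in $M$, by the usual grid construction \cite[Chapter~4, \S4.2]{A}. But every loop in $M$ is contractible in $N$: move it into $\tilde\gamma$ along the segments $[z,r(z)]$, and contract it there. Hence $\tilde V\subset N$. In particular $\tilde V\neq\C$, since $\pi(\C)$ meets $E$.

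Let $\Phi:\HH\to\tilde V$ be a Riemann map. As $\tilde\gamma$ leaves every compact subset of $\tilde V$, we can choose $\Phi$ so that $\Phi^{-1}(\tilde\gamma)$ is unbounded. After an affine change of coordinate in $\HH$, we also have $\Phi(2)=\tilde\gamma(0)$. Then $\phi=\pi\circ\Phi$ is injective and (a) holds.

\smallskip
\emph{Proof of {\rm(b)}.}
Let $\alpha:[0,\infty)\to V$ tend to $\partial W$. The function $t(s):=\tau(\alpha(s))$ is finite and continuous, and tends to $\infty$. So $\gamma\circ t$ has accumulation set $K$. By \eqref{eqn:N}, we have $\dist(\alpha(s),\gamma(t(s)))\to0$, which proves (b).

\smallskip
\emph{Proof of {\rm(c)}.}
Write $\psi:=\phi^{-1}$, and let $\ell(R)$ be the length in $X$ of the curve $C_R:=\{|\psi|=R\}$. A semicircle of radius $R$ has length less than $4R$, so the Cauchy--Schwarz inequality gives
\[ \int_0^\infty\frac{\ell(R)^2}{R}\,dR\leq4\operatorname{area}(V)<\infty. \]
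Hence $\ell(R_j)\to0$ for some sequence $2<R_j\to\infty$. By the normalization of $\Phi$, each $C_{R_j}$ contains a point $\gamma(t_j)$, and necessarily $t_j\to\infty$. So the curves $C_{R_j}$ tend to $\partial W$ uniformly. A connected subset of $V$ on which $\psi$ is unbounded meets all but finitely many of these curves. Therefore \emph{$\psi$ is bounded on every connected subset of $V$ that is relatively compact in $W$.}

Now let $D$ be a small round disk with $\overline D\subset W$. Only finitely many of the projected disks from the definition of $M$ meet $D$, and their boundary circles cut $D$ into finitely many connected open pieces. Since $\partial\tilde V\subset\partial M$, each piece lies in $V$ or is disjoint from $V$. The function $\psi$ is bounded on the pieces that lie in $V$, and their union is dense in $D\cap V$. So $\psi$ is bounded on $D\cap V$. By compactness, it is bounded on $V\cap\{\rho\geq\eps\}$ for every $\eps>0$, which is (c).
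\end{proof}

\begin{thebibliography}{RoRu}

\bibitem[A]{A}
Lars V. Ahlfors, \emph{Complex analysis}, third ed., McGraw-Hill, New York, 1979.

\bibitem[BS]{BS}
Heinrich Behnke and Karl Stein, \emph{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. \textbf{120} (1949), 430--461.

\bibitem[FFW]{FFW}
John Erik Forn{\ae}ss, Franc Forstneri\v{c} and Erlend F. Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, Advancements in complex analysis, Springer, Cham, 2020, arXiv:1802.03924.

\bibitem[Fo]{Fo}
Otto Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics, vol.~81, Springer, New York, 1981.

\bibitem[Fu]{Fu}
G. Fournodavlos, \emph{On a characterization of Arakelian sets}, 2011, arXiv:1107.0393.

\bibitem[G]{G}
Dieter Gaier, \emph{Lectures on complex approximation}, Birkh\"auser, Boston, 1987.

\bibitem[H]{H}
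Benjamin Handsaker-Whetton, \emph{Baker domains with arbitrarily slow controlled rate of escape}, Preprint, 2026, arXiv:2609.37341.

\bibitem[L]{L}
Wolfgang Luh, \emph{Holomorphic monsters}, J. Approx. Theory \textbf{53} (1988), 128--144.

\bibitem[P]{P}
Christian Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem[RR]{RR}
Lasse Rempe and Philip J. Rippon, \emph{Exotic Baker and wandering domains for Ahlfors islands maps}, J. Anal. Math. \textbf{117} (2012), 297--319. Numbering refers to arXiv:1008.1724.

\bibitem[RoRu]{RoRu}
Jean-Pierre Rosay and Walter Rudin, \emph{Arakelian's approximation theorem}, Amer. Math. Monthly \textbf{96} (1989), 432--434.

\end{thebibliography}

\end{document}
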